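# On the size of random Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Delaunay triangulation of $n$ points in $\mathbb R^d$ can have of the order of $n^{\lceil d/2\rceil}$ simplices. Dwyer proved in 1991 that the expected number is linear for uniform points in a ball, and conjectured the same for every convex body. We prove this conjecture and show that the shape of the support is irrelevant. First, we bound the expected number of facets of a random polytope without any regularity assumption on the distribution. This gives the exact order of the smoothed complexity of convex hulls under bounded densities, over a wide range of the density bound. Second, for every density $f$ with $\sup_x(1+\|x\|^2)^d f(x)<\infty$, the number of Delaunay simplices divided by $n$ converges in mean to a constant $c_d$ that does not depend on $f$. The linear bound also holds for independent points with different distributions. Third, for uniform points in a set with the uniform Poincaré cone property, the expectation is $c_dn+O(n^{1-1/d})$. The main tool is a packing argument for positions and slopes, applied to the random polytope itself.

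## 1. Introduction

The Delaunay triangulation underlies many methods for reconstructing a set from a sample, and its size largely determines their cost. This paper is about that size when the points are random. The dimension $d\ge2$ is fixed throughout.

### 1.1. Random Delaunay triangulations: Some history

For an affinely independent tuple $\mathbf x=(x_0,\dots,x_d)$ in $\mathbb R^d$, let $B_{\mathbf x}$ be the open ball whose boundary contains $x_0,\dots,x_d$.

**Definition 1.** A set of $d+1$ points of a sample $X_1,\dots,X_n$ spans a *Delaunay simplex* if its circumscribed open ball contains no sample point. The number of Delaunay simplices is denoted by $N_n$.

For points in general position, $N_n$ is the number of vertices of the Voronoi diagram, and the triangulation has at most $2^{d+1}N_n$ faces in all. The largest possible value of $N_n$ has order $n^{\lceil d/2\rceil}$; see Seidel [22]. By contrast, a stationary Poisson process has on average

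$$c_d=\frac1{(d+1)!}\int_{(\mathbb R^d)^d}e^{-|B_{(0,\mathbf y)}|}\,d\mathbf y\tag{1.1}$$

simplices per point, where $|\cdot|$ denotes volume. The integral is finite because the radius of $B_{(0,\mathbf y)}$ is at least $\max_i\|y_i\|/2$. One has $c_2=2$ and $c_3=24\pi^2/35$; see Schneider and Weil [21], Section 10.2.

Dwyer [10] proved that $\mathbb EN_n$ is linear in $n$ for uniform points in a ball. The conjecture that this holds in every convex body goes back to his paper. The cube was treated by Bienkowski, Damerow, Meyer auf der Heide and Sohler [5], and later by Harb and Har-Peled [15]. In $\mathbb R^3$, Erickson [13] obtained the deterministic bound $O(\Delta^3)$, where $\Delta$ is the ratio of the largest to the smallest interpoint distance. We know of no proof of the conjecture in all dimensions, and of no linear bound for general bounded densities in any dimension $d\ge3$.

A similar gap exists for convex hulls. For i.i.d. points with a bounded density on a bounded set, the expected number of *vertices* is $O(n^{(d-1)/(d+1)})$; see Brunel [6]. Bárány, Fradelizi, Goaoc, Hubard and Rote [3] treat vertices for arbitrary distributions. Pafis [19] studies face numbers under a doubling condition. For $n$ arbitrary points of the unit ball, each perturbed uniformly in a ball of radius $\delta$, Devillers, Glisse, Goaoc and Thomasse [9] bounded the expected number of faces by

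$$O\big(n^{2(d-1)/(d+1)}(1+1/\delta)^{d-1}\big),\tag{1.2}$$

and by $O(n^{2/3}(1+\delta^{-2/3}))$ in the plane.

The two problems share a difficulty. A ball that barely meets the support is likely to be empty, however large it is. For a general density, a slight enlargement of that ball can multiply its probability by an arbitrary factor. It is therefore hard to fix in advance a family of test regions that are rarely empty and yet contain few points.

### 1.2. Cone-convexity and counting facets: Our main definitions

For Theorem 4 we use the shape condition of Cholaquidis, Cuevas and Fraiman [7], who replaced the supporting half-spaces of convexity by supporting cones. For a unit vector $\xi$, put

$$C_{\rho,\xi,h}(x)=\{z:\ 0<\|z-x\|<h,\ \langle z-x,\xi\rangle>\|z-x\|\cos(\rho/2)\}.$$

**Definition 2** ([7]). Let $\rho\in(0,\pi]$ and $h>0$. A compact set $S$ is *$\rho,h$-cone-convex* if every $x\in\partial S$ is the vertex of a cone $C_{\rho,\xi,h}(x)$ disjoint from $S$.

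This is a uniform version of the Poincaré cone property. Every convex body has it.

We also recall two constructions from [7]. The *cone-convex hull by complement* of a set is what remains of the space after deleting all cones of a given type that miss the set. The second construction, which [7] adapts from Pateiro-López and Rodríguez-Casal [20], is the following.

**Definition 3.** A family of sets is *unavoidable* for a second family if every member of the second contains a member of the first.

In [7], a finite unavoidable family of cones serves to estimate the probability that the hull misses a given point. We use such a family in Proposition 4 to cover the boundary of a cone-convex set. Two preliminary steps in our treatment of the random polytope also resemble these constructions. A finite unavoidable family splits its facets into boundedly many classes. In each class, the cone-convex hull is the epigraph of a Lipschitz convex function, and facets can be counted by two packing arguments, one for positions and one for slopes. The regions being packed depend on the sample, so no doubling property of the distribution is needed.

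Several other ingredients have precedents. The packing argument is related to the cap coverings of Bárány and Larman [4], to the engulfing property of sections of convex functions (Gutiérrez [14]), and to the use of volume products by Arya, da Fonseca and Mount [2]. Its conclusion resembles the bound of Andrews [1] for lattice polytopes. Comparing empty configurations with configurations having a few nearby points is in the spirit of Clarkson and Shor [8].

### 1.3. Some notation. The organization of this paper

We write $B(x,r)$ for an open ball, $\omega_m$ for the volume of the unit ball of $\mathbb R^m$, and $E^\circ$ for the polar of $E$. Positive constants $c,C$ may change from line to line. They depend only on the dimension unless stated otherwise. A set of tuples is *symmetric* if it is invariant under permutations of the entries. We use John's theorem in the following form: every convex body $S\subset\mathbb R^m$ satisfies $z+E\subset S\subset z+mE$ for some point $z$ and some ellipsoid $E$ centred at the origin.

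Section 2 contains the deterministic counting result. Section 3 derives the bound for random polytopes and improves (1.2). Section 4 is devoted to Delaunay triangulations: Theorem 2 gives the linear bound, Theorem 3 the limit, and Theorem 4 the remainder for cone-convex supports. Section 5 lists some questions left open.

## 2. Cone-convex hulls and isolated facets

Let $D\ge2$. Let $\mathcal X\subset\mathbb R^D$ be a finite set of at least $D+1$ points, no $D+1$ of which lie on a hyperplane.

**Definition 4.** A facet $F$ of $\operatorname{conv}\mathcal X$ is *$(k,v)$-isolated* if there is $\delta>0$ with the following property. The set $\mathcal X_F$ of points of $\mathcal X$ at distance at most $\delta$ from the hyperplane of $F$ has at most $k$ elements, and $|\operatorname{conv}\mathcal X_F|\ge v$.

**Proposition 1.** *If $\mathcal X$ lies in the closed unit ball and $v>0$, the number of $(k,v)$-isolated facets is at most*

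$$C\binom kD v^{-(D-1)/(D+1)}.$$

*Proof.* Put $P=\operatorname{conv}\mathcal X$ and $m=D-1$. We may assume that $\delta\le2$ for each isolated facet.

*Step 1: An unavoidable family.* Choose finitely many unit vectors such that every unit vector makes an angle at most $\pi/4$ with one of them. The cones with vertex $0$, opening $\pi/2$ and these axes are unavoidable for the half-spaces whose boundary contains $0$. It suffices to count the isolated facets whose inner normal is within $\pi/4$ of one given axis. Take this axis as the last coordinate direction, write $y=(y',y_D)$, and call the resulting class of facets $\mathcal F$.

Each $F\in\mathcal F$ lies on the graph of an affine function $\ell_F$ on $\mathbb R^m$, with gradient $p_F$ satisfying $\|p_F\|\le1$. The polytope $P$ lies above this graph, and

$$\mathcal X_F=\{y\in\mathcal X:\ y_D-\ell_F(y')\le h_F\}$$

for some $0<h_F\le2\sqrt2$.

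*Step 2: The cone-convex hull.* Let $\Gamma=\{z:z_D\ge2\|z'\|\}$. Deleting all translates of $-\operatorname{int}\Gamma$ that miss $P$ leaves $P+\Gamma$. This is the epigraph of the convex, $2$-Lipschitz function

$$u(x)=\min_{y\in P}\big(y_D+2\|x-y'\|\big),\qquad x\in\mathbb R^m.$$

For $F\in\mathcal F$, set $G_F=u-\ell_F$. This function is convex and $3$-Lipschitz. Since $\|p_F\|\le 1$,

$$G_F(x)\ge\max(0,\|x\|-1),\qquad G_F(y')\le y_D-\ell_F(y')\quad(y\in P).\tag{2.1}$$

In particular, if $y$ is a vertex of some $F'\in\mathcal F$, then $G_{F'}(y')=0$ and $u(y')=y_D$. For such a vertex and any $F\in\mathcal F$, we therefore have

$$G_F(y')\le h_F\quad\Longrightarrow\quad y\in\mathcal X_F.\tag{2.2}$$

Put

$$\Lambda=4m+3,\qquad t_F=h_F/\Lambda,\qquad S_F=\{x:G_F(x)\le t_F\}.$$

Since $t_F<1$, the convex set $S_F$ lies in $B(0,2)$. It contains the ball of radius $t_F/3$ about any zero of $G_F$.

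The projection of $\operatorname{conv}\mathcal X_F$ to $\mathbb R^m$ has volume at least $v/h_F$, and $G_F\le h_F$ on it by (2.1). Contract this projection by the factor $1/\Lambda$ towards a zero of $G_F$. By convexity, the image lies in $S_F$. Hence

$$t_F|S_F|\ge\Lambda^{-D}v.\tag{2.3}$$

*Step 3: Two regions for each facet.* Choose $z_F,E_F$ with $z_F+E_F\subset S_F\subset z_F+mE_F$, by John's theorem, and define

$$U_F=z_F+\tfrac12E_F,\qquad R_F=p_F+\frac{t_F}{4m}E_F^\circ.$$

We have $|U_F|\ge(2m)^{-m}|S_F|$ and $|U_F||R_F|=\omega_m^2(t_F/(8m))^m$. Together with (2.3), this gives

$$|U_F|^D|R_F|\ge c\,(t_F|U_F|)^m\ge c\,v^m.\tag{2.4}$$

If $p\in R_F$ and $x,w\in S_F$, then $\langle p-p_F,x-w\rangle\le t_F/2$. As $S_F$ contains a ball of radius $t_F/3$, it follows that $\|p-p_F\|\le3/4$. Thus both $U_F$ and $R_F$ lie in $B(0,2)$.

Moreover, if $G_F(a)=0$ and $p\in R_F$, then

$$\langle p-p_F,x-a\rangle\le\tfrac12\big(t_F+G_F(x)\big)\qquad\text{for all }x\in\mathbb R^m.\tag{2.5}$$

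This is already known for $x\in S_F$. For $x\notin S_F$, apply the preceding inequality to $a+t_F(x-a)/G_F(x)$, which belongs to $S_F$ by convexity.

*Step 4: Bounded overlap.* Let $F,F'\in\mathcal F$ with $t_{F'}\le t_F=:t$. We claim that if $U_F\cap U_{F'}\ne\varnothing$ or $R_F\cap R_{F'}\ne\varnothing$, then all vertices of $F'$ belong to $\mathcal X_F$.

Let $b$ be the projection of a vertex of $F'$. The function $A=G_F-G_{F'}=\ell_{F'}-\ell_F$ is affine, and $A(b)=G_F(b)$. By (2.2), it is enough to show that $G_F(b)\le\Lambda t$.

Suppose first that $x\in U_F\cap U_{F'}$. Put $\kappa=1/(2m+1)$ and $w=x-\kappa(b-x)$. Since $b-x\in(m+\frac12)E_{F'}$, we have $w\in z_{F'}+E_{F'}\subset S_{F'}$. Therefore $A(w)\ge-t$, while $A(x)\le t$. It follows that

$$\kappa G_F(b)=(1+\kappa)A(x)-A(w)\le(2+\kappa)t,$$

that is, $G_F(b)\le\Lambda t$.

Suppose next that $p\in R_F\cap R_{F'}$, and let $a$ be the projection of a vertex of $F$. Applying (2.5) to both facets,

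$$\begin{aligned}G_F(b)+G_{F'}(a)&=A(b)-A(a)\\&=\langle p-p_F,b-a\rangle+\langle p-p_{F'},a-b\rangle\\&\le t+\tfrac12\big(G_F(b)+G_{F'}(a)\big).\end{aligned}$$

Thus $G_F(b)\le2t$, and the claim is proved.

Now fix a point of $\mathbb R^m$. Among the facets $F$ whose region $U_F$ contains it, choose one with largest $t_F$. By the claim, all these facets have their vertices in the corresponding set $\mathcal X_F$, so there are at most $\binom kD$ of them. The same holds for the regions $R_F$. Consequently $\sum_F|U_F|$ and $\sum_F|R_F|$ are both at most $\binom kD2^m\omega_m$. By (2.4) and Hölder's inequality,

$$c\,v^{m/(D+1)}\,\#\mathcal F\le\sum_{F\in\mathcal F}|U_F|^{D/(D+1)}|R_F|^{1/(D+1)}\le\binom kD2^m\omega_m.\qquad\square$$

## 3. Facets of random polytopes

Let $M$ be a finite Borel measure on $\mathbb R^D$ that vanishes on hyperplanes. Then $M^D$-almost every $D$-tuple $\mathbf x$ spans a hyperplane, which bounds two open half-spaces $H^\pm_{\mathbf x}$. For a Borel set $T$ of $D$-tuples, put

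$$J_M(T)=\frac1{D!}\int_T\big(e^{-M(H^+_{\mathbf x})}+e^{-M(H^-_{\mathbf x})}\big)\,dM^D(\mathbf x).$$

This integral controls independent samples, whether or not they are identically distributed. Let $X_1,\dots,X_n$ be independent, with laws $P_i$ such that $\sum_iP_i=M$, and let $T$ be symmetric. Let $Z(T)$ count the $D$-subsets of the sample that belong to $T$ and whose hyperplane has an empty open side. Then

$$\mathbb EZ(T)\le e^DJ_M(T).\tag{3.1}$$

Indeed, for a set $I$ of $D$ indices and a half-space $H$,

$$\prod_{j\notin I}(1-P_j(H))\le e^{D-M(H)}.$$

Also, the sum of $P_{i_1}\otimes\dots\otimes P_{i_D}$ over tuples of distinct indices is at most $M^D$, and this sum counts each subset $D!$ times.

**Definition 5.** A tuple is *$v$-spread* for $M$ if every compact convex set that contains its points and has $M$-measure at least $1/2$ has volume at least $v$.

**Theorem 1.** *Suppose that $M$ is carried by a convex body $K\subset\mathbb R^D$. If $T$ is a symmetric Borel set of $v$-spread tuples, then*

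$$J_M(T)\le C\Big(1+(|K|/v)^{(D-1)/(D+1)}\Big).$$

*Proof.* The statement is affinely invariant. By John's theorem we may assume that $K$ lies in the closed unit ball and that $|K|\ge c$.

Regard $J_M(T)$ as an integral over pairs $(\mathbf x,H)$, where $H$ is one of the two sides of $\mathbf x$. The pairs for which the side opposite to $H$ has mass less than $1$ contribute at most

$$\frac{2M(K)^De^{1-M(K)}}{D!}\le2e.$$

Let $J'$ be the contribution of the other pairs. For each of them, let $W$ be the thinnest slab that is adjacent to the hyperplane of $\mathbf x$, lies on the side opposite to $H$, and satisfies $M(W)=1$. We include in $W$ its far boundary but not the hyperplane of $\mathbf x$. The slab exists because $M$ vanishes on hyperplanes.

Fix $k=k(D)>D+1$ such that

$$\binom{D+k}{D+1}2^{-(k-D-1)}\le\frac12,$$

and put $v'=(D+2)^{-D}v$. Let $Y_1,\dots,Y_k$ be independent with law $M|_W$. We first show that

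$$\mathbb P\big(|\operatorname{conv}(\mathbf x,Y_1,\dots,Y_k)|\ge v'\big)\ge\tfrac12.\tag{3.2}$$

The argument is of sample compression type (Littlestone and Warmuth [17]). For a simplex $\Delta$, let $\Delta^*$ be its dilation by the factor $D+2$ about its centroid. This is the set where all barycentric coordinates are at least $-1$. Choose $\Delta$ of largest volume among the simplices spanned by the $D+k$ points. Each of these points has barycentric coordinates of absolute value at most $1$, so it lies in $\Delta^*$.

For a fixed choice of $D+1$ vertices, at least $k-D-1$ of the $Y_i$ are unused. Condition on the vertices. If $M(\Delta^*\cap W)<1/2$, the probability that all unused points fall in $\Delta^*$ is at most $2^{-(k-D-1)}$. By a union bound, the largest simplex satisfies $M(\Delta^*)\ge1/2$ with probability at least $1/2$. In that case $|\Delta^*|\ge v$, since $\mathbf x$ is $v$-spread, and so $|\Delta|\ge v'$. This proves (3.2).

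Now let $\eta$ be a Poisson process with intensity $M$. Let $L$ count the pairs $(\mathbf x,H)$ of the kind contributing to $J'$, with $\mathbf x$ an unordered $D$-subset of $\eta$, such that:

- $H$ contains no point of $\eta$;
- $W$ contains exactly $k$ points of $\eta$;
- these $k$ points and $\mathbf x$ have a convex hull of volume at least $v'$.

Almost surely, distinct such pairs give distinct $(D+k,v')$-isolated facets of $\operatorname{conv}\eta$. Proposition 1 therefore gives $L\le Cv^{-(D-1)/(D+1)}$.

On the other hand, the multivariate Mecke equation (Last and Penrose [16], Theorem 4.4) states that, for measurable $\psi\ge0$,

$$\mathbb E\sum_{\mathbf x}\psi(\mathbf x,\eta)=\int\mathbb E\psi(\mathbf x,\eta\cup\mathbf x)\,dM^D(\mathbf x),$$

where the sum runs over ordered tuples of distinct points of $\eta$. The restrictions of $\eta$ to the disjoint sets $H$ and $W$ are independent. Hence (3.2) yields

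$$\mathbb EL\ge\frac{e^{-1}}{2\,k!}\,J'.$$

Comparing the two bounds on $L$ completes the proof. $\square$

**Corollary 1.** *Let $K\subset\mathbb R^d$ be a convex body, $\varphi\ge1$ and $n>d$. Let $X_1,\dots,X_n$ be independent points of $K$, each with a density bounded by $\varphi/|K|$. Then the expected number of faces of their convex hull is at most*

$$C(\varphi n)^{(d-1)/(d+1)}.$$

*This order is attained whenever $1\le\varphi\le n^{2/(d-1)}$.*

*Proof.* Every tuple is $v$-spread with $v=|K|/(2\varphi n)$. Apply (3.1) and Theorem 1. The hull is almost surely simplicial, so it has at most $2^d$ faces per facet.

For the lower bound, let $K$ be the unit ball, and take the uniform law on its outer shell of volume $|K|/\varphi$. The shell has thickness at least $1/(d\varphi)$. In the stated range it contains all caps of height $\varepsilon=(\varphi n)^{-2/(d+1)}/(2d)$. There are at least $c\varepsilon^{-(d-1)/2}$ disjoint such caps, each of probability at least $c\varphi\varepsilon^{(d+1)/2}\ge c/n$. Each cap thus contains a sample point, and hence a vertex of the hull, with probability at least $c$. $\square$

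**Remark 1.** In the model of (1.2) we may take $\varphi=(1+1/\delta)^d$. This gives

$$O\big(n^{(d-1)/(d+1)}(1+1/\delta)^{d(d-1)/(d+1)}\big).$$

The exponent of $n$ is half that in (1.2), and it is optimal, as one sees by letting all the unperturbed points coincide.

## 4. Delaunay triangulations

We use the standard lifting $\hat x=(x,\|x\|^2)\in\mathbb R^{d+1}$; see Edelsbrunner and Seidel [12]. It sends the inside and the outside of a sphere to the two sides of a hyperplane. For an integrable function $g\ge0$, write $g(A)=\int_Ag$. For a Borel set $T$ of $(d+1)$-tuples, put

$$I_g(T)=\frac1{(d+1)!}\int_T\big(e^{-g(B_{\mathbf x})}+e^{-g(B_{\mathbf x}^c)}\big)\prod_{i=0}^dg(x_i)\,d\mathbf x.$$

This is the integral $J_M$ for the lifted measure, which vanishes on hyperplanes. Suppose that the sample points are independent, with densities summing to $g$, and that $T$ is symmetric. By (3.1),

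$$\mathbb E\,\#\{\text{Delaunay simplices in }T\}\le e^{d+1}I_g(T).\tag{4.1}$$

Note also that if all tuples of $T$ lie in a set $A$, then

$$I_g(T)\le I_{g1_A}(T).\tag{4.2}$$

### 4.1. Long simplices and the linear bound

The next estimate shows that tuples of large diameter become well spread after lifting. It is akin to the affine measure condition of Oberlin [18], with a gain that depends on the diameter.

**Proposition 2.** *Let $R\subset\mathbb R^{d+1}$ be compact and convex, and let $A=\{z:\hat z\in R\}$. If $A$ contains two points at distance at least $r>0$, then*

$$|A|\le4d(d+1)\,|R|/r^2.$$

*Proof.* If $R$ has empty interior, then $A$ lies in a sphere or a hyperplane, and $|A|=0$. Otherwise, let $V$ be the projection of $R$ to $\mathbb R^d$. The set $R$ lies between the graphs of a convex function $\alpha$ and a concave function $\beta$ on $V$. Put $h=\max(\beta-\alpha)$. Concavity of $\beta-\alpha$ gives

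$$|R|\ge h|V|/(d+1).$$

By the separation theorem, there is an affine function $\ell$ with $\beta\le\ell\le\alpha+h$ on $V$. Hence the convex function $q(z)=\|z\|^2-\ell(z)+h$ takes values in $[0,h]$ on $A$. At the midpoint $w$ of the two given points, $q(w)\le h-r^2/4$.

The convex set $G=\{z\in V:q(z)\le h\}$ contains $A$ and $w$. If $4h/r^2<\theta<1$, then $\theta w+(1-\theta)G$ is a subset of $G$ on which $q\le h-\theta r^2/4<0$. It therefore misses $A$, and

$$|A|\le\big(1-(1-\theta)^d\big)|G|\le d\theta|V|.$$

It follows that $|A|\le4dh|V|/r^2$. This inequality is trivial when $4h/r^2\ge1$, so it holds in all cases. $\square$

**Proposition 3.** *Let $g\le\lambda$ and $r\ge\lambda^{-1/d}$. Let $Q$ be a cube of side $10r$, and let $T$ be the set of tuples in $Q$ of diameter at least $r$. Then*

$$I_g(T)\le C(\lambda r^d)^{d/(d+2)}.$$

*Proof.* By translation and (4.2), we may assume that $Q$ is centred at the origin and that $g$ vanishes outside $Q$. The lifted measure is carried by $K=Q\times[0,25dr^2]$, whose volume is $Cr^{d+2}$. By Proposition 2, every lifted tuple of $T$ is $v$-spread with

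$$v=\frac{r^2}{8d(d+1)\lambda}.$$

Thus $|K|/v=C\lambda r^d$, and Theorem 1 applies with $D=d+1$. $\square$

To allow unbounded supports, we use the chordal metric

$$\chi(x,y)=\frac{\|x-y\|}{\sqrt{(1+\|x\|^2)(1+\|y\|^2)}}.$$

Under stereographic projection, $2\chi$ is the Euclidean distance on the unit sphere, and $(1+\|x\|^2)^{-d}dx$ is a multiple of surface measure. A $\chi$-ball of radius $r$ therefore has mass at most $Cr^d$ for this measure.

**Theorem 2.** *Let $X_1,\dots,X_n$ be independent points of $\mathbb R^d$, with densities whose sum $g$ satisfies*

$$g(x)\le\lambda(1+\|x\|^2)^{-d}.$$

*(a) For $r\ge\lambda^{-1/d}$, the expected number of Delaunay simplices whose vertex set has $\chi$-diameter at least $r$ is at most $C(\lambda/r^2)^{d/(d+2)}$.*

*(b) $\mathbb EN_n\le C\lambda$.*

*Proof.* (a) First consider any $g\le\lambda$ supported in the closed unit ball, with diameters measured in the Euclidean metric. Let $s=2^ir\le2$, with $i\ge0$. Cover the unit ball by $Cs^{-d}$ cubes of side $s$. A tuple of diameter in $[s,2s)$ lies in the concentric cube of side $10s$ around one of them. Proposition 3 and summation over $i$ give

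$$I_g(\operatorname{diam}\ge r)\le C\sum_{i\ge0}\lambda^{d/(d+2)}(2^ir)^{-2d/(d+2)}\le C(\lambda/r^2)^{d/(d+2)}.\tag{4.3}$$

Now let $g$ be as in the statement. Fix $d+2$ disjoint open unit balls $B(a_j,1)$, and put $b=\max_j(1+\|a_j\|^2)$. Every tuple of $d+1$ points misses at least one of these balls. By (4.2), it suffices to fix a centre $a=a_j$ and restrict both $g$ and the tuples to the complement of $B(a,1)$.

The inversion $\iota(x)=(x-a)/\|x-a\|^2$ maps this complement into the closed unit ball. We have $\|x-a\|^2\le b(1+\|x\|^2)$. Hence the image measure has density

$$g(x)\|x-a\|^{2d}\le b^d\lambda$$

at $\iota(x)$, and

$$\|\iota(x)-\iota(y)\|=\frac{\|x-y\|}{\|x-a\|\,\|y-a\|}\ge\frac{\chi(x,y)}b.$$

For almost every tuple, $\iota$ sends the two sides of the circumscribed sphere to the two sides of the circumscribed sphere of the image, possibly interchanging them. So $I_g$ is preserved. Apply (4.3) with $b^d\lambda$ and $r/b$, and then (4.1).

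(b) Take $r=\lambda^{-1/d}$. Part (a) bounds the contribution of the simplices of $\chi$-diameter at least $r$ by $C\lambda$. Every $\chi$-ball of radius $r$ has $g$-mass at most $C$. Thus the tuples of smaller diameter contribute at most $Cg(\mathbb R^d)\le C\lambda$ to $I_g$, and (4.1) applies. $\square$

**Remark 2.** Theorem 2 gives smoothed bounds in every dimension. If $n$ arbitrary points of the unit ball receive independent Gaussian perturbations of standard deviation $\sigma\le1$, then $\mathbb EN_n\le Cn\sigma^{-d}$. If the points are $\varepsilon$-separated, with $\varepsilon\le1$, and each is perturbed uniformly in a ball of radius $\varepsilon$, then $\mathbb EN_n\le C\varepsilon^{-d}$. The latter is an analogue, for perturbed points in any dimension, of Erickson's bound [13].

### 4.2. A distribution-free limit

**Theorem 3.** *Let $X_1,X_2,\dots$ be i.i.d. with a density $f$ such that*

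$$\varphi:=\sup_x(1+\|x\|^2)^df(x)<\infty.$$

*Then $\mathbb E|N_n/n-c_d|\to0$. In particular, $\mathbb EN_n\sim c_dn$ for the uniform distribution on every convex body.*

*Proof.* Put $\varepsilon=n^{-1/d}$. For a symmetric set $T_n$ of tuples, let $N(T_n)$ count the Delaunay simplices in $T_n$. Substituting $x_0=x$ and $x_i=x+\varepsilon y_i$, we get

$$\frac{\mathbb EN(T_n)}n=\binom n{d+1}n^{-d-1}\int f(x)\Psi_n(x)\,dx,\tag{4.4}$$

where

$$\Psi_n(x)=\int1_{T_n}(x,x+\varepsilon y_1,\dots,x+\varepsilon y_d)\Big(1-f\big(x+\varepsilon B_{(0,\mathbf y)}\big)\Big)^{n-d-1}\prod_{i=1}^df(x+\varepsilon y_i)\,d\mathbf y.$$

At a Lebesgue point $x$ of $f$, we have $f(x+\varepsilon\,\cdot)\to f(x)$ locally in $L^1$. Hence the integrand of $\Psi_n(x)$, without the indicator, converges locally in measure to

$$f(x)^d\exp\big(-f(x)|B_{(0,\mathbf y)}|\big).$$

It is bounded by $\varphi^d$. When $f(x)>0$, the integral of the limit over all $\mathbf y$ is $(d+1)!\,c_d$.

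Fix $R$ with $\varphi R^d\ge1$, and first let $T_n$ consist of the tuples of $\chi$-diameter less than $R\varepsilon$. Then $\Psi_n\le(C\varphi R^d)^d$. For each fixed $x$, the indicator confines $\mathbf y$ to a fixed bounded set when $n$ is large. Therefore $\limsup\Psi_n(x)\le(d+1)!\,c_d$ for almost every $x$ with $f(x)>0$. By (4.4), the reverse Fatou lemma and Theorem 2(a) with $\lambda=\varphi n$,

$$\limsup_n\frac{\mathbb EN_n}n\le c_d+C(\varphi/R^2)^{d/(d+2)}.$$

Letting $R\to\infty$ gives $\limsup\mathbb EN_n/n\le c_d$.

Next let $N_n^R$ count the Delaunay simplices of Euclidean circumradius at most $R\varepsilon$. The corresponding $\mathbf y$ range over a bounded set that does not depend on $n$ or $x$. By (4.4) and dominated convergence, $\mathbb EN_n^R/n$ has a limit $c^R$. By monotone convergence, $c^R\uparrow c_d$ as $R\to\infty$.

Delete $X_n$, keeping the threshold $R\varepsilon$ fixed. Every counted simplex that appears or disappears has all its vertices within distance $2R\varepsilon$ of $X_n$. So the count changes by at most $(1+Z)^{d+1}$, where $Z$ is the number of other sample points within that distance. Given $X_n$, the variable $Z$ is binomial with mean at most $\varphi\omega_d(2R)^d$. The Efron–Stein inequality bounds the variance by $n$ times the mean square of this change. Hence $\operatorname{Var}N_n^R=O(n)$ for fixed $R$ and $\varphi$.

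Since $N_n\ge N_n^R$, we conclude that

$$\limsup_n\mathbb E|N_n/n-c_d|\le2(c_d-c^R).$$

Now let $R\to\infty$. $\square$

**Remark 3.** The hypothesis covers all bounded densities with bounded support, with no continuity or lower bound. It also covers all log-concave densities, since they are bounded and decay exponentially.

### 4.3. Cone-convex supports

Under the Poincaré cone property, the boundary affects only a term of surface order. The proofs of the next two statements are in the Appendix.

**Proposition 4.** *Let $S\subset\mathbb R^d$ be $\rho,h$-cone-convex. There is a constant $C_S$ such that, for $0<r\le\operatorname{diam}S$, the boundary $\partial S$ can be covered by at most $C_Sr^{1-d}$ balls of radius $r$.*

**Theorem 4.** *Let $S\subset\mathbb R^d$ be $\rho,h$-cone-convex, with $|S|>0$. For i.i.d. uniform points in $S$,*

$$\mathbb EN_n=c_dn+O(n^{1-1/d}),$$

*where the implied constant depends on $S$. This applies in particular to every convex body.*

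## 5. Final remarks: Some suggestions for further work

*Set estimation.* The $\alpha$-shapes of Edelsbrunner and Mücke [11], which are closely related to $r$-convex hulls, are built from subcomplexes of the Delaunay triangulation. Under the assumption of Theorem 3, the whole family of $\alpha$-shapes therefore uses a linear number of faces on average. No condition on the boundary of the support is needed.

*Dependence on the density bound.* Corollary 1 is sharp in both $n$ and $\varphi$ in the stated range. For Delaunay triangulations, the bound $C\varphi n$ from Theorem 2 is sharp in $n$, but we do not claim that its dependence on $\varphi$ is optimal. It would also be of interest to find the weakest integrability condition on $f$ that ensures a linear bound.

*The second-order term.* Theorem 4 does not identify a coefficient of $n^{1-1/d}$. One may ask whether, for $d\ge3$ and $S$ of unit volume, this coefficient exists and is a dimensional multiple of the surface area.

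## Appendix

*Proof of Proposition 4.* Choose unit vectors $\xi_1,\dots,\xi_J$ such that every unit vector is within angle $\rho/4$ of one of them. For each $x$, the cones $C_{\rho/2,\xi_j,h}(x)$ are unavoidable for the cones $C_{\rho,\xi,h}(x)$. Thus $\partial S$ is the union of the sets

$$\Sigma_j=\{x\in\partial S:\ C_{\rho/2,\xi_j,h}(x)\cap S=\varnothing\}.$$

Split each $\Sigma_j$ into finitely many pieces of diameter less than $h$. If $x,y$ belong to the same piece, neither lies in the cone of the other, so

$$|\langle x-y,\xi_j\rangle|\le\cos(\rho/4)\|x-y\|.$$

Their projections on $\xi_j^\perp$ are then at distance at least $\sin(\rho/4)\|x-y\|$. An $r$-separated subset of a piece therefore has at most $C_\rho(1+h/r)^{d-1}$ points. The balls of radius $r$ centred at a maximal such subset cover the piece. $\square$

*Proof of Theorem 4.* If $d=2$, Euler's formula gives $N_n=2n-2-V_n$, where $V_n$ is the number of vertices of the convex hull. Corollary 1 gives $\mathbb EV_n=O(n^{1/3})$, which suffices.

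Let $d\ge3$. Rescale so that $|S|=1$, allow constants to depend on $S$, and assume $n\ge2(d+2)$. Write $\tau(x)=\operatorname{dist}(x,\partial S)$. By Proposition 4,

$$|\{x\in S:\tau(x)\le t\}|\le Ct\qquad(t>0).\tag{A.1}$$

We compare the two integrals

$$\mathbb EN_n=\binom n{d+1}\int_{S^{d+1}}(1-|B_{\mathbf x}\cap S|)^{n-d-1}\,d\mathbf x,\tag{A.2}$$

$$c_dn=\frac{n^{d+1}}{(d+1)!}\int_{S\times(\mathbb R^d)^d}e^{-n|B_{\mathbf x}|}\,d\mathbf x.\tag{A.3}$$

*Balls contained in $S$.* For $0\le b\le1$, the inequality $0\le e^{-b}-(1-b)\le b^2/2$ yields

$$\left|\binom n{d+1}(1-b)^{n-d-1}-\frac{n^{d+1}}{(d+1)!}e^{-nb}\right|\le Cn^d(1+nb)^2e^{-nb/2}.$$

Take $b=|B_{\mathbf x}|$, substitute $x_i=x_0+n^{-1/d}y_i$, and integrate. The contributions to (A.2) and (A.3) of the tuples with $B_{\mathbf x}\subset S$ differ by $O(1)$.

*The remaining part of (A.3).* If $x_0\in S$ and $B_{\mathbf x}\not\subset S$, then $\tau(x_0)\le\operatorname{diam}B_{\mathbf x}$. By (A.1) and the same substitution, these tuples contribute at most

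$$Cn^{1-1/d}\int e^{-|B_{(0,\mathbf y)}|}\operatorname{diam}B_{(0,\mathbf y)}\,d\mathbf y=O(n^{1-1/d}).$$

*The remaining part of (A.2).* It is at most a constant times

$$n^{d+1}\int_{\{\mathbf x\in S^{d+1}:\ B_{\mathbf x}\not\subset S\}}e^{-n|B_{\mathbf x}\cap S|}\,d\mathbf x.$$

Put $t=\tau(x_0)$, and let $\Delta$ be the diameter of the tuple. We distinguish three cases.

1. Suppose that $\Delta\le t$. The ball $B_{\mathbf x}$ has radius at least $t/2$. The open ball of radius $t/2$ internally tangent to it at $x_0$ lies in $B_{\mathbf x}\cap B(x_0,t)\subset B_{\mathbf x}\cap S$. By (A.1), the contribution is at most
$$Cn\int_S\big(n\tau(x)^d\big)^de^{-cn\tau(x)^d}\,dx\le Cn\int_Se^{-cn\tau(x)^d/2}\,dx\le Cn^{1-1/d}.$$

2. Suppose that $t<\Delta<n^{-1/d}$. Then $x_0$ ranges over a set of volume at most $Cn^{-1/d}$, and each other vertex over a set of volume at most $C/n$. The contribution is at most $Cn^{1-1/d}$.

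3. Suppose that $t<\Delta$ and $s\le\Delta<2s$, where $s=2^in^{-1/d}\le\operatorname{diam}S$ and $i\ge0$. By Proposition 4, the tuple lies in one of at most $Cs^{1-d}$ cubes of side $10s$. Proposition 3, with $g=n1_S$, bounds the contribution by
$$Cs^{1-d}(ns^d)^{d/(d+2)}=Cn^{1-1/d}\,2^{-i(d-2)/(d+2)}.$$

Since $d\ge3$, the last bounds have a sum of order $n^{1-1/d}$. This completes the comparison of (A.2) and (A.3). $\square$
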